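\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfP}{\mathbb{P}}
\newcommand{\ma}{\mathbf}
\newcommand{\mcal}{\mathcal}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thm}{Theorem}
\newtheorem*{pro}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{An elementary count of rational points\\ on a singular cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, elementary and self-contained proof of Browning's theorem that
the cubic surface $x_1x_2x_3=x_4(x_1+x_2+x_3)^2$ has $\asymp B(\log B)^6$
rational points of height at most $B$ away from its lines.
\end{abstract}

\section{Introduction}

This paper concerns the rational points of the cubic surface $X\subset\bfP^3$
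with equation
$$
x_1x_2x_3=x_4(x_1+x_2+x_3)^2.
$$
Its only singularity is a point of type $D_4$ at $[0,0,0,1]$, and its six lines
are $x_i=x_4=0$ and $x_i=x_1+x_2+x_3=0$, for $1\leq i\leq 3$. Their complement
$U$ is thus the part of $X$ on which $x_1x_2x_3\neq0$. Put $H(x)=\max|x_i|$ when
$x\in\bfP^3(\Q)$ is written with coprime integer coordinates, and let
$$
N_{U,H}(B)=\#\{x\in U(\Q): H(x)\leq B\}.
$$
According to Manin's conjecture \cite{fmt}, this quantity is asymptotic to a
positive multiple of $B(\log B)^6$.

Browning \cite{browning} obtained the correct order of magnitude, building on
Heath-Brown's work \cite{cayley} on the Cayley cubic. His upper bound combines a
uniform estimate for points on conics with a weighted count of soluble conics.
The latter depends on the large sieve, the P\'olya--Vinogradov inequality and
Heath-Brown's mean value theorem for real characters. Le Boudec \cite{leboudec}
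later proved the asymptotic formula itself, by using exponential sums to count
solutions of affine congruences. We shall reprove Browning's result in full, with
no character sums or exponential sums and no information on the solubility of
conics. We do not recover Le Boudec's finer statement.

\begin{thm}
For $B\geq2$ we have
$$
B(\log B)^6\ll N_{U,H}(B)\ll B(\log B)^6.
$$
\end{thm}

As in \cite{browning} and \cite{leboudec}, the problem is to count solutions of
\begin{equation}\label{torsor}
y_1u_1s_1^2+y_2u_2s_2^2+y_3u_3s_3^2=s_0s_1s_2s_3u_1u_2u_3,
\end{equation}
which is the equation of the universal torsor found by Hassett and Tschinkel
\cite{ht}. In \S\ref{s-torsor} we reach it in a few lines by projecting from the
singular point.

For the upper bound we follow Browning \cite[\S6]{browning} in fixing
$s_0,\ma{s},\ma{u}$ and observing that the difference of two solutions $\ma{y}$
satisfies the associated homogeneous equation. He goes on to count all solutions
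of that equation. We ask only for the size $\ell$ of its smallest solution with
no zero coordinate, and we need only the average of $1/\ell$. The number of
$\ma{s}$ for which $\ell$ is small can then be bounded in two ways: trivially,
and by a single congruence. The geometric mean of these two crude bounds saves a
power of $u_1u_2u_3$, and this is enough to make the total error
$O(B(\log B)^5)$. This observation, which occupies \S\ref{s-core}, is the main
source of the simplification.

The congruence is handled by a device from the proof of \cite[Lemma~4]{cayley},
which is also used in \cite[Proposition~3]{browning}; a similar average over two
squared variables occurs in \cite{leboudec}. Averaging the reciprocal of a
shortest vector is a familiar way to control lattice point errors, and appears
for instance in Zhao's recent preprint \cite{zhao} on the Cayley cubic.

For the lower bound we keep the plan of \cite{cayley} and \cite{browning}, in
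which $\ma{s},\ma{u}$ are small and have square-free product. However, we fix
$s_0$ as well. The coprimality conditions then involve only the prime factors of
one integer, and inclusion--exclusion deals with them directly.

\section{Preliminary estimates}

Let $\N$ be the set of positive integers. For $\ma{a},\ma{s},\ma{u}\in\N^3$ we
always write
$$
a=a_1a_2a_3,\quad s=s_1s_2s_3,\quad u=u_1u_2u_3.
$$
The letter $p$ denotes a prime, and $\omega(n)$ is the number of primes dividing
$n$. The only analytic facts that we take for granted are the bound
$C^{\omega(n)}\ll_{C,\ve}n^\ve$ for $C\geq 1$ and $\ve>0$, the inequalities
\begin{equation}\label{d3}
\sum_{n\leq x}3^{\omega(n)}\leq\#\{\ma{s}\in\N^3:s\leq x\}\leq x(1+\log x)^2
\qquad(x\geq1),
\end{equation}
and Mertens' estimates $\sum_{p\leq x}1/p=\log\log x+O(1)$ and
$\sum_{p\leq x}(\log p)/p=\log x+O(1)$ for $x\geq 2$. From now on all implied
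constants are absolute.

\subsection{Lattice points and congruences}

For pairwise coprime $a_1,a_2,a_3\in\N$, define
\begin{align*}
\Lambda(\ma{a})&=\{\ma{z}\in\Z^3: z_1+z_2+z_3=0,\ a_i\mid z_i
\text{ for } 1\leq i\leq 3\},\\
\ell(\ma{a})&=\min\Big\{\max_i|z_i|:\ma{z}\in\Lambda(\ma{a}),\
z_1z_2z_3\neq0\Big\}.
\end{align*}
The minimum exists because $(a,a,-2a)\in\Lambda(\ma{a})$.

\begin{lem}\label{lattice}
Let $T,V,W>0$. Any coset of $\Lambda(\ma{a})$ in $\Z^3$ contains
$$
\ll 1+\frac{VW}{a}+\frac{T}{\ell(\ma{a})}
$$
points $\ma{t}$ such that $a_i\mid t_i$ and $0<|t_i|\leq T$ for each $i$, and such
that $|t_1|\leq V$ and $|t_2|,|t_3|\leq W$.
\end{lem}

\begin{proof}
Suppose that there are $N\geq2$ such points. Then $a_1\leq V$ and
$a_2,a_3\leq W$. Projection to the first two coordinates maps $\Lambda(\ma{a})$
bijectively to a sublattice of $\Z^2$, whose index is $a$ by the Chinese
remainder theorem.

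If the points are not collinear, triangulate the convex hull of their
projections, using all $N$ of these as vertices. There are at least $N-2$
triangles, each of area at least $a/2$, inside a rectangle of area $4VW$. Hence
$N\leq2+8VW/a$.

If the points are collinear, let $\ma{z}\in\Lambda(\ma{a})$ be the shortest
difference between consecutive ones. The two extreme points differ by
$\lambda\ma{z}$ with $\lambda\geq N-1$. When $z_1z_2z_3\neq0$ this gives
$N-1\leq2T/\ell(\ma{a})$. When $z_1=0$, the integer $z_2=-z_3$ is a non-zero
multiple of $a_2a_3$, so that $N-1\leq2W/(a_2a_3)\leq2VW/a$. When $z_2=0$ we find
likewise that $N-1\leq2V/(a_1a_3)\leq2VW/a$, and the case $z_3=0$ is symmetric to
this one.
\end{proof}

\begin{lem}\label{cong}
Let $q\in\N$, let $b_1,b_2$ be integers coprime to $q$, and let $S_1,S_2\geq1$.
The congruence $b_1s_1^2+b_2s_2^2\equiv0\pmod q$ has at most
$$
2^{\omega(q)+1}\Big(1+\frac{8S_1S_2}{q}\Big)
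$$
solutions with $S_i\leq s_i<2S_i$ and $\gcd(s_1,s_2)=\gcd(s_1s_2,q)=1$.
\end{lem}

\begin{proof}
We have $s_1\equiv rs_2\pmod q$, where $r$ is one of the at most
$2^{\omega(q)+1}$ roots of $b_1r^2+b_2\equiv0\pmod q$. If two distinct solutions
belong to the same $r$, then $s_1s_2'-s_1's_2$ is a non-zero multiple of $q$. The
fractions $s_1/s_2$ belonging to $r$ are therefore at least $q/(4S_2^2)$ apart,
and they all lie in $(0,2S_1/S_2)$.
\end{proof}

\subsection{Coprime solutions of linear equations}

The next two lemmas are needed only for the lower bound. Put
$$
\kappa(n)=\prod_{p\mid n}\Big(1-\frac2p\Big).
$$
Then $0\leq\kappa(n)\leq1$ and $\kappa(mn)\geq\kappa(m)\kappa(n)$, and $\kappa$
vanishes at even integers.

\begin{lem}\label{sieve}
Let $n$ be a sufficiently large integer, and let $a_1,a_2,a_3\in\N$ be pairwise
coprime with $a\leq n^{1/2}$. Then $a_1y_1+a_2y_2+a_3y_3=n$ has
$\gg\kappa(n)^2n^2/a$ solutions $\ma{y}\in\N^3$ with $\gcd(y_1y_2y_3,n)=1$.
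\end{lem}

\begin{proof}
We may take $n$ odd, so that $\kappa(n)\geq3^{-\omega(n)}$. Suppose that, for each
$p\mid n$, at most two residue classes modulo $p$ are removed from an interval of
length $I\geq\frac12n^{1/2}$. By inclusion--exclusion, the number of integers
remaining is at least
\begin{equation}\label{legendre}
\kappa(n)I-3^{\omega(n)}\geq\tfrac12\kappa(n)I,
\end{equation}
since $9^{\omega(n)}=o(n^{1/2})$. In particular there are $\gg\kappa(n)n/a_1$
positive integers $y_1\leq n/(2a_1)$ coprime to $n$.

Fix one of these, and choose $c_2,c_3\in\Z$ with $a_2c_2+a_3c_3=n-a_1y_1$. Then
$$
(y_2,y_3)=(c_2+a_3m,\ c_3-a_2m)
$$
completes $y_1$ to a positive solution for every integer $m$ in an open interval
of length $(n-a_1y_1)/(a_2a_3)\geq n/(2a_2a_3)$. Let $p\mid n$. If $p\nmid a_3$,
then $p\mid y_2$ for just one class of $m$ modulo $p$. If $p\mid a_3$, then
$a_2y_2\equiv-a_1y_1\not\equiv0\pmod p$, so that $p$ never divides $y_2$. In the
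same way, $p\mid y_3$ for at most one class of $m$. Hence (\ref{legendre}) leaves
$\gg\kappa(n)n/(a_2a_3)$ values of $m$ for each $y_1$.
\end{proof}

The mean values of $\kappa$ that we require follow from standard arguments.

\begin{lem}\label{mean}
For all sufficiently large $x$ we have
$$
\sum_{x/40<m\leq x}\kappa(m)^2\gg x,\qquad
\sum_{m\leq x}\frac{\mu(m)^26^{\omega(m)}\kappa(m)^2}{m}\gg(\log x)^6.
$$
\end{lem}

\begin{proof}
Since $\kappa(m)\geq1-\sum_{p\mid m}2/p$ and $\sum_pp^{-2}<0.46$, we have
$$
\sum_{m\leq x}\kappa(m)\geq x-1-2x\sum_pp^{-2}\geq x/20.
$$
The terms $m\leq x/40$ contribute at most $x/40$, and Cauchy's inequality gives
the first bound.

Let $g(m)$ be the summand in the second sum. It is multiplicative, with
$0\leq g(p)\leq6/p$ and $g(p)=6/p+O(p^{-2})$. Let $Q$ be the product of the primes
up to $x^{1/13}$. Mertens' estimates give
$$
G=\sum_{m\mid Q}g(m)=\prod_{p\mid Q}(1+g(p))\gg(\log x)^6
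$$
and
$$
\sum_{m\mid Q}g(m)\log m=G\sum_{p\mid Q}\frac{g(p)\log p}{1+g(p)}
\leq G\Big(\frac6{13}\log x+O(1)\Big)\leq\frac G2\log x.
$$
Thus the divisors $m>x$ account for at most half of $G$.
\end{proof}

\section{The equation $w_1u_1s_1^2+w_2u_2s_2^2+w_3u_3s_3^2=0$}\label{s-core}

When $a_i=u_is_i^2$, the vectors of $\Lambda(\ma{a})$ correspond to the integer
solutions $\ma{w}$ of this equation, by way of $z_i=w_ia_i$. We now show that
$\ell(\ma{a})$ is seldom small as $\ma{s}$ varies.

\begin{pro}
Let $\ma{u}\in\N^3$ and $x\geq2$. Then
$$
\sum_{\ma{s}}\frac{1}{\ell(\ma{a})}\ll u^{-1/4}(\log x)^4,
$$
where $a_i=u_is_i^2$, and the sum is over those $\ma{s}\in\N^3$ with
$s_1,s_2,s_3\leq x$ for which $a_1,a_2,a_3$ are pairwise coprime.
\end{pro}

\begin{proof}
Cover the range of summation by $O((\log x)^3)$ boxes $S_i\leq s_i<2S_i$, where
the $S_i\in[1,x]$ are powers of $2$. It is enough to show that each box contributes
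$O(\eta)$, where $\eta=u^{-1/4}\log x$. Write $S=S_1S_2S_3$. By symmetry we may
suppose that $u_3S_3^3$ is the least of the three numbers $u_iS_i^3$. It is then at
most their geometric mean $u^{1/3}S$, so that
\begin{equation}\label{least}
u_3S_3^2\leq u^{1/3}S_1S_2.
\end{equation}
For $Z>0$, let $M(Z)$ be the number of $\ma{s}$ in the box that occur in the sum
and have $\ell(\ma{a})\leq Z$. We claim that
\begin{equation}\label{claim}
M(Z)\ll\min\{S,\ \eta^2Z^2/S\}.
\end{equation}
Granted this, the contribution of the box is
$$
\int_0^\infty\frac{M(Z)}{Z^2}\,\mathrm{d}Z
\ll\int_0^{S/\eta}\frac{\eta^2}{S}\,\mathrm{d}Z
+\int_{S/\eta}^\infty\frac{S}{Z^2}\,\mathrm{d}Z=2\eta,
$$
as required.

The first bound in (\ref{claim}) is trivial. For the second, fix $s_3$ and put
$q=u_3s_3^2$. If $\ma{s}$ is counted by $M(Z)$, then there are integers $w_1,w_2$
with
$$
w_1u_1s_1^2+w_2u_2s_2^2\equiv0\pmod q,\qquad 0<|w_i|\leq\frac{Z}{u_iS_i^2}.
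$$
As $u_1u_2s_1s_2$ is coprime to $q$, we have $\gcd(w_1,q)=\gcd(w_2,q)=d$, say.
Since $w_1,w_2$ are non-zero, each $d\mid q$ arises from at most
$4Z^2/(d^2u_1u_2S_1^2S_2^2)$ pairs $(w_1,w_2)$. For each pair we apply
Lemma~\ref{cong} with modulus $q/d$ and $b_i=u_iw_i/d$. By (\ref{least}), the
number of possible $(s_1,s_2)$ is
$$
\ll2^{\omega(q)}\Big(1+\frac{dS_1S_2}{u_3S_3^2}\Big)
\ll2^{\omega(q)}\frac{du^{1/3}S_1S_2}{u_3S_3^2}.
$$
It follows that
$$
M(Z)\ll\frac{Z^2}{u^{2/3}SS_3}\sum_{S_3\leq s_3<2S_3}2^{\omega(q)}
\sum_{d\mid q}\frac1d.
$$
Now $\sum_{d\mid q}1/d\leq\prod_{p\mid q}p/(p-1)\leq2(3/2)^{\omega(q)}$. Each term
of the outer sum is therefore $\ll3^{\omega(q)}\ll u^{1/6}3^{\omega(s_3)}$, and
by (\ref{d3}) that sum is $\ll u^{1/6}S_3(\log x)^2$. This proves (\ref{claim}).
\end{proof}

\section{Passage to the universal torsor}\label{s-torsor}

Let $\mcal{T}$ be the set of $\ma{t}\in\Z^3$ with
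$$
\gcd(t_1,t_2,t_3)=1,\quad t_1t_2t_3\neq0,\quad n=t_1+t_2+t_3>0.
$$
For $\ma{t}\in\mcal{T}$ put $a_i=\gcd(t_i,n^2)$, and write $a_i=u_is_i^2$ with
$s_i,u_i\in\N$ and $u_i$ square-free.

\begin{lem}\label{param}
The map $\ma{t}\mapsto x=[n^2t_1,n^2t_2,n^2t_3,t_1t_2t_3]$ is a bijection from
$\mcal{T}$ to $U(\Q)$. For each $\ma{t}\in\mcal{T}$ the integers $a_1,a_2,a_3$ are
pairwise coprime, $n=s_0su$ for some $s_0\in\N$, and
$$
H(x)=a^{-1}\max\{n^2|t_1|,\ n^2|t_2|,\ n^2|t_3|,\ |t_1t_2t_3|\}.
$$
\end{lem}

\begin{proof}
On $U$ we have $x_1x_2x_3\neq0$, and hence $x_1+x_2+x_3\neq0$. Thus
$(x_1,x_2,x_3)$ is proportional to exactly one $\ma{t}\in\mcal{T}$, and solving the
equation of $X$ for $x_4$ gives the bijection. A prime factor of $n$ divides at
most one of the $t_i$, since if it divided two it would divide the third. So the
$a_i$ are pairwise coprime, and the four coordinates displayed have greatest common
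divisor $\gcd(n^2,t_1t_2t_3)=a$. Finally, $u_is_i^2\mid n^2$ implies that
$u_is_i\mid n$, because $u_i$ is square-free. Hence $su\mid n$.
\end{proof}

We call $(s_0,\ma{s},\ma{u})$ the \emph{type} of $\ma{t}$, and of the corresponding
point of $U(\Q)$. Since $a=us^2$ and $n=s_0su$, we have
\begin{equation}\label{ident}
n^2/a=s_0^2u,\qquad n^3/a=s_0^3su^2.
\end{equation}
On putting $t_i=a_iy_i$, the relation $t_1+t_2+t_3=n$ becomes (\ref{torsor}). We
write $\mcal{N}(s_0,\ma{s},\ma{u})$ for the number of points of $U(\Q)$ that have
height at most $B$ and the given type, so that $N_{U,H}(B)$ is the sum of these
numbers over all types.

\section{The lower bound}

As $[1,1,-1,-1]\in U(\Q)$ has height $1$, we may suppose that $B$ is large. Take
$\ma{s},\ma{u}\in\N^3$ such that $P=su$ is square-free and $P\leq B^{1/20}$, and
take an integer $s_0$ with
$$
Y/40<s_0\leq Y,\qquad Y=\Big(\frac{B}{su^2}\Big)^{1/3}\geq\frac{B^{1/3}}{P}.
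$$
Put $a_i=u_is_i^2$ and $n=s_0P$. The $a_i$ are pairwise coprime divisors of $n^2$.
Moreover $n>B^{1/3}/40$ and $a\leq P^2\leq n^{1/2}$, so that Lemma~\ref{sieve}
applies.

For each solution $\ma{y}$ that it provides, set $t_i=a_iy_i$. Then
$\gcd(t_i,n^2)=a_i$, since $y_i$ is coprime to $n$. A prime dividing every $t_i$
would divide $n$, and hence every $a_i$, which is impossible. Thus $\ma{t}$ lies in
$\mcal{T}$ and has type $(s_0,\ma{s},\ma{u})$. As $0<t_i<n$, the corresponding
point has height at most $n^3/a=s_0^3su^2\leq B$. Therefore
$$
\mcal{N}(s_0,\ma{s},\ma{u})\gg\kappa(n)^2n^2/a\geq\kappa(P)^2\kappa(s_0)^2s_0^2u.
$$
By the first part of Lemma~\ref{mean}, the sum of this over $s_0$ is
$\gg\kappa(P)^2uY^3=\kappa(P)^2B/P$. Each square-free $P$ arises from
$6^{\omega(P)}$ pairs $(\ma{s},\ma{u})$, and so the second part gives
$$
N_{U,H}(B)\gg B\sum_{P\leq B^{1/20}}\frac{\mu(P)^26^{\omega(P)}\kappa(P)^2}{P}
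\gg B(\log B)^6.
$$

\section{The upper bound}

Fix a type with $\mcal{N}(s_0,\ma{s},\ma{u})\neq0$. This fixes $\ma{a}$ and $n$, and
all $\ma{t}$ of this type lie in one coset of $\Lambda(\ma{a})$. Put
$$
R=(aB)^{1/3},\qquad T=\frac{R^3}{n^2}=\frac{B}{s_0^2u}.
$$
By Lemma~\ref{param}, the height condition says that $|t_i|\leq T$ for each $i$ and
$|t_1t_2t_3|\leq R^3$. In particular $n\leq3T$, or equivalently $n^3\leq3R^3$.
Hence $n\leq2R$ and, by (\ref{ident}),
\begin{equation}\label{range}
s_0^3su^2\leq3B.
\end{equation}

Consider the $\ma{t}$ with $|t_1|\leq|t_2|\leq|t_3|$; the other five orderings are
treated in the same way. Let $K$ be the least of $1,2,4,\ldots$ for which
$|t_2|\leq KR$. Then $K\leq2B$, and
$$
|t_1|\leq4R/K^2,\qquad |t_2|,|t_3|\leq4KR.
$$
Indeed, the first inequality is clear if $K=1$, and otherwise follows from
$|t_1|\leq R^3/t_2^2$ and $|t_2|>KR/2$. The second holds because
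$|t_3|\leq n+2|t_2|$. We apply Lemma~\ref{lattice} with $V=4R/K^2$ and $W=4KR$, so
that $VW=16R^2/K$. Summing over the $O(\log B)$ values of $K$, we obtain
\begin{equation}\label{fibre}
\mcal{N}(s_0,\ma{s},\ma{u})\ll\frac{R^2}{a}+\log B+\frac{T\log B}{\ell(\ma{a})}.
\end{equation}

It remains to sum these three terms over the types satisfying (\ref{range}). The
first equals $B^{2/3}s^{-2/3}u^{-1/3}$, and there are at most
$(3B)^{1/3}s^{-1/3}u^{-2/3}$ values of $s_0$ for given $\ma{s},\ma{u}$. Its total is
therefore
$$
\ll B\sum_{s_i,u_i\leq3B}\frac{1}{s_1s_2s_3u_1u_2u_3}\ll B(\log B)^6.
$$
For the second term we count the $\ma{s}$ by (\ref{d3}), and get
$$
\ll\log B\sum_{s_0,\ma{u}}\frac{B(\log B)^2}{s_0^3u^2}\ll B(\log B)^3.
$$
For the third we sum over $\ma{s}$ by the Proposition, with $x=3B$, and get
$$
\ll\log B\sum_{s_0,\ma{u}}\frac{B}{s_0^2u}\cdot\frac{(\log B)^4}{u^{1/4}}
\ll B(\log B)^5.
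$$
Hence (\ref{fibre}) yields $N_{U,H}(B)\ll B(\log B)^6$, and the theorem is proved.

\end{document}
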